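\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\dl}{\ensuremath{\mathsf{DirLat}}\xspace}
\newcommand{\atsp}{\ensuremath{\mathsf{ATSP}}\xspace}
\newcommand{\reg}{\mathsf{reg}}
\newcommand{\pen}{\mathrm{pen}}

\begin{document}

\title{Constant Speed Suffices for Directed Latency\\ with Arbitrary Delay Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vehicle starts at a depot and must visit every client of an asymmetric metric. Each client has its own cost, an arbitrary nondecreasing function of the time at which it is reached. We give a deterministic polynomial-time algorithm whose route, driven at a constant speed, costs no more than the best route driven at unit speed. This one statement covers weighted Directed Latency, $\ell_p$ norms of the waiting times, and rewards with individual deadlines.

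The proof is a black-box reduction to the case of a single length budget. For weighted Directed Latency it turns a $\beta$-approximation for that case into an $(e(\beta+1)+\epsilon)$-approximation. As a consequence we obtain a polynomial-time $8.16$-approximation for minimizing total regret in a symmetric metric, where Friggstad and Swamy had obtained $778$ in quasi-polynomial time. The main step shows that any path can be cut into short pieces that are separated by nested in-balls, and that a piece can be cheaply repeated whenever the path re-enters its ball.
\end{abstract}

\section{Introduction}

In the {\em Directed Latency} problem (\dl) we are given a set $V$ of $n$ clients, a depot $r$, and an asymmetric metric $c$ on $V\cup\{r\}$. Thus $c_{u,u}=0$ and $0\le c_{u,v}\le c_{u,w}+c_{w,v}$ for all nodes $u,v,w$. We take the distances to be integers written in binary. For a Hamiltonian path $P$ starting at $r$, let $c_P(v)$ be the time at which $P$ reaches $v$. The goal is to minimize $\sum_v c_P(v)$, or $\sum_v w_v\,c_P(v)$ with $w\ge 0$ in the weighted version.

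We study the general form of this objective. Every client $v$ has a nondecreasing {\em delay cost} $f_v:\mathbb Q_{\ge0}\to\mathbb Q_{\ge0}$ that can be evaluated in polynomial time, and
\[
OPT=\min_P\ \sum_{v\in V} f_v(c_P(v)).
\]
Deciding whether $OPT=0$ is NP-hard, even if all $f_v$ are the same step function. So some relaxation is needed, and we let the vehicle move faster. Our main result is that a constant speed suffices, with no loss at all in the cost.

In symmetric metrics such results follow from a standard doubling argument. One finds a good closed tour for each length $1,2,4,\ldots$ and concatenates these tours. In an asymmetric metric the vehicle may be unable to return to the depot. An early choice then determines which clients remain within reach, and a client that is left behind stays unserved until the route happens to come back. The walks for different lengths must therefore be chosen together. We show that a dynamic program can do this.

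\subsection{Related Work}

The doubling argument is due to Blum et al.\ \cite{Blum94}. Goemans and Kleinberg \cite{GK98} analyzed it with a random offset, and Chaudhuri et al.\ \cite{CGRT03} obtained a $3.59$-approximation for latency in symmetric metrics.

For \dl, Nagarajan and Ravi \cite{NR08} gave an $O(n^{1/2+\epsilon})$-approximation, and Friggstad, Salavatipour and Svitkina \cite{FSS13} an $O(\log n)$-approximation. Our starting point is the constant-factor approximation of Friggstad and Swamy \cite{FS19}. It guesses one node of the optimal path at every scale and so takes quasi-polynomial time. They asked for a polynomial-time algorithm, and for a smaller loss relative to the underlying path problem. Blauth and Mousavi \cite{BM25} answered the first question with an LP-based algorithm. Both papers rely on the constant integrality gap for Asymmetric TSP (\atsp) and its path version \cite{STV20,KTV20}; the bound for both was recently lowered to about $12.26$ \cite{HY26}.

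If each $f_v$ is a single step, we get the cost version of Deadline TSP. For its reward version in symmetric metrics, Bansal et al.\ \cite{BBCM04} gave an $O(\log n)$-approximation. They also gave an $O(\log\frac1\epsilon)$-approximation that exceeds deadlines by a factor $1+\epsilon$. Friggstad and Swamy \cite{FS21} obtained a constant factor in time $n^{O(\log n\Delta)}$, where $\Delta$ is the largest distance. In asymmetric metrics, Zhao and Xiao \cite{ZX26} recently gave an $O(\sqrt{\log n/\log\log n})$-approximation. They also proved that, for one common length budget, the optimal reward can be collected within a constant multiple of the budget. We use that theorem as a black box, and our main result extends it to arbitrary delay costs.

\subsection{Results and Techniques}

\begin{theorem}\label{thm:main}
There are an absolute constant $\sigma$ and a deterministic polynomial-time algorithm that, given any asymmetric metric and any delay costs, finds a Hamiltonian path $P$ from $r$ with
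\[
\sum_{v\in V} f_v\big(c_P(v)/\sigma\big)\le OPT.
\]
\end{theorem}

For example, at speed $\sigma$ we collect the {\em full} optimal reward of an asymmetric Deadline TSP instance. In particular, if some path meets all deadlines then we meet all of them at speed $\sigma$. Taking $f_v(t)=w_vt^p$ gives a $\sigma$-approximation at unit speed for the weighted $\ell_p$ norm of the waiting times, for every fixed integer $p\ge1$.

We derive Theorem \ref{thm:main} from a reduction to the following subroutine. For a walk $W$ we write $c(W)$ for its length and $V-W$ for the set of clients it misses.

\begin{definition}
Let $\beta,\mu\ge1$ be rational constants. A {\em $(\beta,\mu)$-stroll algorithm} for a metric is a polynomial-time algorithm that takes nodes $s,t$, a budget $B\ge c_{s,t}$ and penalties $\pi:V\to\mathbb Q_{\ge0}$. It returns an $s$--$t$ walk $W$ such that $c(W)\le\beta B$, and $\pi(V-W)\le\mu\cdot\pi(V-W')$ for every $s$--$t$ walk $W'$ with $c(W')\le B$.
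\end{definition}

\begin{theorem}\label{thm:reduction}
Given a $(\beta,\mu)$-stroll algorithm and a constant $\epsilon>0$, we can find in polynomial time
\begin{enumerate}[(a),itemsep=0pt]
\item for any delay costs, a path $P$ with $\sum_v f_v\big(c_P(v)/(4\beta+4+\epsilon)\big)\le\mu\cdot OPT$;
\item a $\mu\cdot(e(\beta+1)+\epsilon)$-approximation for weighted \dl.
\end{enumerate}
\end{theorem}

Part (b) addresses the second question of \cite{FS19}. Its effect is clearest in {\em regret metrics}. For a symmetric metric $c$ these are given by $c^{\reg}_{u,v}=c_{r,u}+c_{u,v}-c_{r,v}$. This is an asymmetric metric in which the latency of $v$ is its {\em regret} $c_P(v)-c_{r,v}$. The ratio obtained for this case in \cite{FS19} is $778$.

\begin{theorem}\label{thm:regret}
Weighted \dl in regret metrics has a polynomial-time $(3e+\epsilon)$-approximation, and hence an $8.16$-approximation. For arbitrary delay costs in a regret metric, we can find in polynomial time a path that costs at most $(1+\epsilon)\cdot OPT$ at speed $12+\epsilon$.
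\end{theorem}

Both parts of Theorem \ref{thm:reduction} come from one statement about phases. Fix rationals $0<\tau_0<\cdots<\tau_m$ with $\tau_m\ge n\cdot\max_{u,v}c_{u,v}$. For a Hamiltonian path $P^*$ from $r$, let $J_{P^*}(v)$ be the least $j$ with $c_{P^*}(v)\le\tau_j$.

\begin{theorem}\label{thm:phases}
Suppose we have a $(\beta,\mu)$-stroll algorithm, and let $\lambda>\beta+1$ be a rational constant. Given $\tau_0,\ldots,\tau_m$ and nondecreasing functions $g_v:\{0,\ldots,m\}\to\mathbb Q_{\ge0}$, we can find in polynomial time a Hamiltonian path $P$ from $r$ and indices $J(v)\in\{0,\ldots,m\}$ such that
\[
c_P(v)\le\lambda\sum_{j\le J(v)}\tau_j\quad\text{for all }v\in V,
\qquad\qquad
\sum_v g_v(J(v))\le\mu\cdot\min_{P^*}\sum_v g_v(J_{P^*}(v)).
\]
\end{theorem}

To prove this we build one walk per phase, and we pay $g_v(j+1)-g_v(j)$ if $v$ is still unvisited after phase $j$. A dynamic program cannot remember which clients have been visited. Instead it partitions the pairs $(v,j)$ into rectangles, and makes at most one call of the stroll algorithm responsible for each rectangle. Any such partition gives a valid upper bound on the cost. The difficulty is to show that some partition with a short description loses nothing against the optimal path.

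For this we cut the visited part of the optimal path into pieces. Each piece is separated from the later ones by an {\em in-ball}: the set of clients from which the first node of the piece can be reached quickly. These balls are nested. While the optimal path stays outside the ball of a piece, that piece can remain responsible for its clients. Once the path re-enters the ball, it has shown us a short way back to the start of the piece. We then go back and serve everything from there again.

Two earlier ideas are close to this. We find the separating radius by a level-crossing argument like the one that Blum et al.\ \cite{Blum07} apply to distances from the start of a path. Zhao and Xiao \cite{ZX26} prevent double counting within a single budget by cutting a path at edges that are expensive to reverse.

\medskip
\noindent{\bf Outline of the Paper}\\
Section \ref{sec:scales} derives Theorems \ref{thm:main} and \ref{thm:reduction} from Theorem \ref{thm:phases}. Section \ref{sec:dp} gives the dynamic program, and Section \ref{sec:bound} bounds its value, which completes the proof of Theorem \ref{thm:phases}. Theorem \ref{thm:regret} is proven in Section \ref{sec:regret}.

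\section{Optimal Cost at Constant Speed}\label{sec:scales}

Below, $P^*$ is an optimal path and $m$ is the least index with $\tau_m\ge n\cdot\max_{u,v}c_{u,v}$. The $\tau_j$ grow geometrically, so $m$ is polynomial in the input size. We always choose $\lambda\tau_0<1$. As distances are integers, $J(v)=0$ then implies $c_P(v)=0$.

\begin{proof}[Proof of Theorem \ref{thm:reduction}(a)]
Let $\lambda=\beta+1+\epsilon/4$ and $\tau_j=2^j/(2\lambda)$. Apply Theorem \ref{thm:phases} with $g_v(0)=f_v(0)$ and $g_v(j)=f_v(\tau_{j-1})$ for $j\ge1$.

If $J(v)\ge1$ then $c_P(v)\le2\lambda\tau_{J(v)}=4\lambda\tau_{J(v)-1}$. Hence $f_v(c_P(v)/(4\lambda))\le g_v(J(v))$ for every $v$. If $J_{P^*}(v)=j\ge1$ then $c_{P^*}(v)>\tau_{j-1}$. Hence $g_v(J_{P^*}(v))\le f_v(c_{P^*}(v))$ for every $v$. Summing over $v$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}(b)]
We try all offsets of a geometric sequence, as in \cite{GK98}. Fix $\lambda>\beta+1$ and an integer $h\ge1$. Let $\eta=1+1/h$ and $\gamma=\eta^h\in[2,e)$. For each $\xi\in\{0,\ldots,h-1\}$, apply Theorem \ref{thm:phases} with
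\[
\tau_j=\frac{\eta^{\xi+hj}}{3\lambda},\qquad g_v(0)=0,\qquad g_v(j)=w_v\tau_j\quad(j\ge1),
\]
and return the best of the $h$ paths. For each offset,
\begin{equation}\label{eq:offset}
\sum_v w_v\,c_P(v)\ \le\ \frac{\lambda\gamma}{\gamma-1}\sum_v g_v(J(v))\ \le\ \frac{\mu\lambda\gamma}{\gamma-1}\sum_v g_v(J_{P^*}(v)).
\end{equation}

Consider a client $v$ with $t=c_{P^*}(v)$. If $t=0$, it adds nothing to the right side. Otherwise $t\ge1>\tau_0$. Let $t'\in[t,\eta t)$ be the least number of the form $\eta^z/(3\lambda)$, $z\in\mathbb Z$, that is at least $t$. As $\xi$ varies, $\tau_{J_{P^*}(v)}$ takes each of the values $t',\eta t',\ldots,\eta^{h-1}t'$ once. Their mean is
\[
t'\cdot\frac{\gamma-1}{h(\eta-1)}=(\gamma-1)\,t'\le(\gamma-1)\,\eta t.
\]
So the right side of \eqref{eq:offset} has mean at most $\mu\lambda\gamma\eta\cdot OPT\le\mu\lambda e(1+1/h)\cdot OPT$. It remains to take $\lambda$ close to $\beta+1$ and $h$ large.
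\end{proof}

\begin{theorem}[Zhao and Xiao {\cite[Theorem 4]{ZX26}}]\label{thm:zx}
There are an absolute constant $\beta_0$ and a deterministic polynomial-time algorithm with the following guarantee. Given an asymmetric metric with nonnegative rational prizes, nodes $s,t$, and $B\ge c_{s,t}$, it finds an $s$--$t$ walk of length at most $\beta_0B$ whose prize is at least that of every $s$--$t$ walk of length at most $B$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
With the penalties as prizes, Theorem \ref{thm:zx} gives a $(\beta_0,1)$-stroll algorithm for every asymmetric metric. Our reduction is deterministic, so Theorem \ref{thm:reduction}(a) gives the claim with $\sigma=4\beta_0+5$.
\end{proof}

\section{The Dynamic Program}\label{sec:dp}

We now turn to Theorem \ref{thm:phases}. Define penalties
\[
p_{v,j}=g_v(j+1)-g_v(j)\quad(0\le j<m),\qquad\qquad p_{v,m}=1+\mu\sum_{u\in V}\sum_{j<m}p_{u,j}.
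\]
They are nonnegative, and $p_{v,j}$ is the price of leaving $v$ unvisited at the end of phase $j$.

For $s\in V$ and $\theta\ge0$, the {\em in-ball} of $s$ with radius $\theta$ is
\[
M(s,\theta)=\{v\in V: c_{v,s}\le\theta\}.
\]
Let $\mathcal M$ consist of all in-balls and the empty set. Then $|\mathcal M|\le n^2+1$.

Lengths in phase $j$ are counted in units of $\delta_j=\tau_j/K$, and each phase may use $b_{\max}$ units, where
\[
K=\left\lceil\frac{(\beta+1)n+1}{\lambda-\beta-1}\right\rceil,\qquad\qquad b_{\max}=\big\lceil(\beta+1)(K+n)\big\rceil.
\]
These choices give $b_{\max}\,\delta_j\le\lambda\tau_j$.

The table has an entry $D(M,i,k,x,y,b)$ for every $M\in\mathcal M$, phases $0\le i\le k\le m$, nodes $x,y\in V\cup\{r\}$ and integer $0\le b\le b_{\max}$. It describes a part of the route that starts at $x$ with $b$ units left in phase $i$, and finishes phase $k$ at $y$. This part is responsible for the pairs $(v,j)$ with $v\in V-M$ and $i\le j\le k$.

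\medskip
\hrule
\begin{algorithm}[{\bf Computing $D(M,i,k,x,y,b)$}]\label{alg:dp}
The entry is the least value given by the following rules, or $\infty$ if none applies.
\begin{enumerate}[label=D\arabic*.,ref=D\arabic*,leftmargin=*]
\item\label{stop} {\em Stop.} If $i=k$ and $x=y$, the value is $\sum_{v\in V-M}p_{v,i}$.

\item\label{serve} {\em Serve.} Choose $M'\in\mathcal M$ with $M'\supsetneq M$, nodes $s,t$, and $B\in\{0,\delta_i,\ldots,K\delta_i\}$ with $B\ge c_{s,t}$, such that
\[
d:=\big\lceil(c_{x,s}+\beta B)/\delta_i\big\rceil\le b.
\]
Let $\pi(v)=\sum_{j=i}^kp_{v,j}$ for $v\in M'-M$, and $\pi(v)=0$ otherwise. Run the stroll algorithm on $(s,t,B,\pi)$ to get a walk $W$. The value is
\[
\pi(V-W)+D(M',i,k,t,y,b-d).
\]

\item\label{split} {\em Split.} Choose a phase $\ell$ with $i\le\ell<k$ and a node $z$. The value is
\[
D(M,i,\ell,x,z,b)+D(M,\ell+1,k,z,y,b_{\max}).
\]
\end{enumerate}
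\end{algorithm}
\hrule
\medskip

Each rule refers only to entries for which the pair $(k-i,\,|V-M|)$ is lexicographically smaller. All inductions below use this order. There are polynomially many entries and choices, so the table can be filled in polynomial time.

\begin{lemma}\label{lem:sound}
If $D(M,i,k,x,y,b)$ is finite, we can find in polynomial time walks $Q_i,\ldots,Q_k$ whose concatenation is an $x$--$y$ walk, such that $c(Q_i)\le b\,\delta_i$, $c(Q_j)\le b_{\max}\,\delta_j$ for $j>i$, and
\[
\sum_{j=i}^k\ \sum_{\substack{v\in V-M\\ v\notin Q_i\cup\cdots\cup Q_j}}p_{v,j}\ \le\ D(M,i,k,x,y,b).
\]
\end{lemma}
\begin{proof}
We follow the rule that attains the minimum. For \ref{stop}, take the walk consisting of $x$ alone.

For \ref{serve}, take the walks of the smaller entry, and prepend the edge $xs$ and the walk $W$ to the first of them. This adds length at most $c_{x,s}+\beta B\le d\,\delta_i$. A client of $M'-M$ contributes nothing to the sum if it lies on $W$, and at most $\pi(v)$ otherwise. The clients of $V-M'$ are accounted for by induction.

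For \ref{split}, join the two lists of walks. The first entry accounts for the terms with $j\le\ell$. If $j>\ell$, a client missed by $Q_i,\ldots,Q_j$ is also missed by $Q_{\ell+1},\ldots,Q_j$, so the second entry accounts for the remaining terms.

The recursion applies \ref{split} exactly $k-i$ times and has depth at most $n+m+1$, so its size is polynomial.
\end{proof}

For a Hamiltonian path $P^*$ from $r$ and a set $X\subseteq V$, let
\[
\pen^*(X,i,k)=\sum_{j=i}^k\ \sum_{v\in X:\ c_{P^*}(v)>\tau_j}p_{v,j}
\]
be the penalty that $P^*$ pays for the clients of $X$ in phases $i,\ldots,k$. The next lemma is proven in Section \ref{sec:bound}.

\begin{lemma}\label{lem:complete}
For every Hamiltonian path $P^*$ from $r$, we have $\min_yD(\emptyset,0,m,r,y,b_{\max})\le\mu\cdot\pen^*(V,0,m)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:phases}]
Apply Lemma \ref{lem:sound} to the best entry $D(\emptyset,0,m,r,y,b_{\max})$ to get $Q_0,\ldots,Q_m$. Let $P^*$ be any Hamiltonian path from $r$. It reaches all clients by time $\tau_m$, so $\mu\cdot\pen^*(V,0,m)<p_{v,m}$ for every $v$. By Lemma \ref{lem:complete}, our walks therefore visit every client.

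Let $J(v)$ be the least $j$ with $v\in Q_j$, and let $P$ visit the clients in the order of their first appearance. By the triangle inequality, $c_P(v)\le\sum_{j\le J(v)}c(Q_j)\le\lambda\sum_{j\le J(v)}\tau_j$. The penalties telescope, so the two lemmas also give
\[
\sum_v\big(g_v(J(v))-g_v(0)\big)\ \le\ \mu\cdot\pen^*(V,0,m)\ =\ \mu\sum_v\big(g_v(J_{P^*}(v))-g_v(0)\big).
\]
The theorem follows because $\mu\ge1$ and $g_v(0)\ge0$.
\end{proof}

\section{Bounding the Value of the Dynamic Program}\label{sec:bound}

Write $P^*$ as $r=v_0,v_1,\ldots,v_n$ and let $t_h=c_{P^*}(v_h)$. Let $n_j$ be the largest $h$ with $t_h\le\tau_j$, and let $a_j=v_{n_j}$ be the last node that $P^*$ reaches by time $\tau_j$. We write $V_h=\{v_1,\ldots,v_h\}$, with $V_0=\emptyset$.

\subsection{Cutting Off One Piece}

Along $P^*$, the distance {\em to} a fixed node may rise abruptly, but it cannot fall faster than the path travels. A small increase in the radius of an in-ball therefore makes it cut the path in only one place.

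\begin{lemma}\label{lem:cut}
Let $1\le q\le q'\le n$. There are an index $u$ with $q\le u\le q'$ and a radius $\theta$ with $2t_q\le\theta\le t_q+t_u$ such that
\[
M(v_q,\theta)\cap\{v_q,\ldots,v_{q'}\}=\{v_q,\ldots,v_u\}.
\]
\end{lemma}
\begin{proof}
Let $\chi(h)=c_{v_h,v_q}$ for $q\le h\le q'$. Call a radius $\theta\ge 0$ {\em clean} if $\{h:\chi(h)\le\theta\}$ is an initial segment of $q,\ldots,q'$. This set always contains $q$, and all large radii are clean. Let $\theta$ be the least clean radius that is at least $2t_q$; it equals $2t_q$ or a value of $\chi$. Let $u$ be the last index of its segment.

No $\theta'\in[2t_q,\theta)$ is clean, so for each such $\theta'$ there is an $h$ with $\chi(h+1)\le\theta'<\chi(h)$. Since $\chi(h+1)\le\theta$, we have $h+1\le u$. Thus $[2t_q,\theta)$ is covered by the intervals $[\chi(h+1),\chi(h))$ with $q\le h<u$. By the triangle inequality, $\chi(h)-\chi(h+1)\le c_{v_h,v_{h+1}}=t_{h+1}-t_h$. Summing the lengths of the nonempty intervals gives $\theta-2t_q\le t_u-t_q$.
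\end{proof}

\subsection{Following the Optimal Path}

In the next lemma, $v_q$ is the first node of $P^*$ for which the entry is responsible.

\begin{lemma}\label{lem:induction}
Consider an entry $D(M,i,k,x,a_k,b)$ and an index $q$ with $1\le q\le n_i+1$. Suppose that:
\begin{enumerate}[(i),itemsep=0pt]
\item $M\cap V_{n_k}=V_{q-1}$;
\item if $q\le n$, then $M\subseteq M(v_q,2t_q)$;
\item if $q=n_i+1$, then $x=a_i$, and if $q\le n_i$, then
\begin{equation}\label{eq:budget}
b\ \ge\ \frac{c_{x,v_q}+\beta(\tau_i-t_q)}{\delta_i}+(\beta+1)(n_i-q+1).
\end{equation}
\end{enumerate}
Then $D(M,i,k,x,a_k,b)\le\mu\cdot\pen^*(V-M,i,k)$.
\end{lemma}

Before the proof, we note when a full budget is enough:
\begin{equation}\label{eq:fresh}
\text{if $q\le n_i$ and $c_{x,v_q}\le\tau_i+t_q$, then \eqref{eq:budget} holds for $b=b_{\max}$.}
\end{equation}
Indeed, $\beta\ge1$ gives $c_{x,v_q}+\beta(\tau_i-t_q)\le(\beta+1)\tau_i$. So the right side of \eqref{eq:budget} is at most $(\beta+1)(K+n)$.

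\begin{proof}
We use induction on the entry, and distinguish two cases.

\medskip
\noindent{\em Case 1: $q=n_i+1$.}
Here $x=a_i=v_{q-1}$. By (i), $M\supseteq V_{n_i}$, so $P^*$ reaches every client of $V-M$ after time $\tau_i$. Rule \ref{stop} gives
\[
D(M,i,i,a_i,a_i,b)\le\pen^*(V-M,i,i).
\]
If $k=i$ we are done. Otherwise apply \ref{split} with $\ell=i$ and $z=a_i$. The second entry is $D(M,i+1,k,a_i,a_k,b_{\max})$, and we keep the same $q$ for it. Conditions (i) and (ii) are unchanged. If $q=n_{i+1}+1$, then $a_{i+1}=a_i$ and (iii) holds. If $q\le n_{i+1}$, then (iii) follows from \eqref{eq:fresh} because $c_{v_{q-1},v_q}\le t_q$. By induction the second entry is at most $\mu\cdot\pen^*(V-M,i+1,k)$. Adding the two bounds finishes this case.

\medskip
\noindent{\em Case 2: $q\le n_i$.}
Apply Lemma \ref{lem:cut} with $q'=n_i$ to get $u$ and $\theta$, and let $M'=M(v_q,\theta)$. Since $\theta\ge2t_q$, condition (ii) gives $M'\supseteq M\supseteq V_{q-1}$. Also $v_q\in M'-M$ by (i). Hence $M'\supsetneq M$ and $M'\cap V_{n_i}=V_u$. Let $\ell$ be the largest phase in $\{i,\ldots,k\}$ with
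\begin{equation}\label{eq:stay}
M'\cap V_{n_\ell}=V_u.
\end{equation}
Thus, after $v_u$, the path $P^*$ stays outside $M'$ up to time $\tau_\ell$. We treat the phases up to $\ell$ and those after $\ell$ separately.

\medskip
\noindent{\em Phases $i,\ldots,\ell$.}
Apply \ref{serve} to $D(M,i,\ell,x,a_\ell,b)$ with the set $M'$, the nodes $s=v_q$ and $t=v_u$, and the budget $B=\lceil(t_u-t_q)/\delta_i\rceil\,\delta_i$. We have $c_{s,t}\le t_u-t_q\le B\le K\delta_i$ and
\[
d\ \le\ \frac{c_{x,v_q}+\beta(t_u-t_q)}{\delta_i}+\beta+1.
\]
With \eqref{eq:budget} this gives
\begin{equation}\label{eq:left}
b-d\ \ge\ \frac{\beta(\tau_i-t_u)}{\delta_i}+(\beta+1)(n_i-q)\ \ge\ 0,
\end{equation}
so the rule applies.

The subpath $v_q,\ldots,v_u$ is an $s$--$t$ walk of length at most $B$. By \eqref{eq:stay} and $M\supseteq V_{q-1}$, every client of $M'-M$ that it misses is reached by $P^*$ after time $\tau_\ell$. The stroll algorithm therefore returns a walk $W$ with
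\[
\pi(V-W)\le\mu\cdot\pen^*(M'-M,i,\ell).
\]

The remaining entry is $D(M',i,\ell,v_u,a_\ell,b-d)$. We check the hypotheses for it with the index $u+1\le n_i+1$. Condition (i) is \eqref{eq:stay}. For (ii), suppose $u<n$. Every $v\in M'$ satisfies
\[
c_{v,v_{u+1}}\ \le\ \theta+(t_{u+1}-t_q)\ \le\ t_u+t_{u+1}\ \le\ 2t_{u+1}.
\]
For (iii), if $u=n_i$ then $v_u=a_i$. If $u<n_i$, then (iii) follows from \eqref{eq:left}, because $\beta(\tau_i-t_u)\ge c_{v_u,v_{u+1}}+\beta(\tau_i-t_{u+1})$ and $n_i-q\ge n_i-u$. By induction this entry is at most $\mu\cdot\pen^*(V-M',i,\ell)$. Altogether,
\begin{equation}\label{eq:first}
D(M,i,\ell,x,a_\ell,b)\ \le\ \mu\cdot\pen^*(V-M,i,\ell).
\end{equation}
If $\ell=k$ we are done.

\medskip
\noindent{\em Phases $\ell+1,\ldots,k$.}
If $\ell<k$, the choice of $\ell$ gives a client $v_h\in M'$ with $n_\ell<h\le n_{\ell+1}$. Through this client we can return from $a_\ell$ to $v_q$. As $u\le n_\ell$,
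\[
c_{a_\ell,v_q}\ \le\ c_{a_\ell,v_h}+c_{v_h,v_q}\ \le\ (t_h-t_{n_\ell})+(t_q+t_u)\ \le\ \tau_{\ell+1}+t_q.
\]
Consider the entry $D(M,\ell+1,k,a_\ell,a_k,b_{\max})$ with the original index $q\le n_{\ell+1}$. Conditions (i) and (ii) are unchanged, and (iii) follows from \eqref{eq:fresh}. By induction this entry is at most $\mu\cdot\pen^*(V-M,\ell+1,k)$. Rule \ref{split} with $z=a_\ell$ adds it to \eqref{eq:first} and gives the claimed bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:complete}]
Apply Lemma \ref{lem:induction} to $D(\emptyset,0,m,r,a_m,b_{\max})$ with $q=1$. Conditions (i) and (ii) are trivial. If $n_0=0$ then $r=a_0$. Otherwise (iii) follows from \eqref{eq:fresh}, as $c_{r,v_1}=t_1$.
\end{proof}

\section{An Improved Guarantee in Regret Metrics}\label{sec:regret}

In this section $c$ is symmetric. The {\em excess} of an $s$--$t$ walk $W$ is $c(W)-c_{s,t}$. The distances from $r$ telescope along $W$, so
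\begin{equation}\label{eq:excess}
c^{\reg}(W)=c^{\reg}_{s,t}+\big(c(W)-c_{s,t}\big).
\end{equation}

\begin{theorem}[Blum et al.\ \cite{Blum07}]\label{thm:excess}
Fix $\epsilon>0$. Given a symmetric metric, nodes $s,t$ and an integer $k$, one can find in polynomial time an $s$--$t$ path through at least $k$ nodes whose excess is at most $2+\epsilon$ times the least excess of such a path.
\end{theorem}

Standard rounding extends this to arbitrary penalties.

\begin{lemma}\label{lem:regstroll}
For every constant $\epsilon>0$, regret metrics have a $(2+\epsilon,1+\epsilon)$-stroll algorithm.
\end{lemma}
\begin{proof}
Let $W^*$ minimize $\pi(V-W^*)$ among the $s$--$t$ walks with $c^{\reg}(W^*)\le B$. Guess the largest penalty $\pi^*$ of a client missed by $W^*$, taking $\pi^*=0$ if it misses none. Call $v$ {\em heavy} if $\pi(v)>\pi^*$, and {\em light} otherwise. Give each light client the weight $\omega(v)=\lceil n\pi(v)/(\epsilon\pi^*)\rceil$, or $\omega(v)=0$ if $\pi^*=0$. Give each heavy client a weight that is one more than the total light weight. All weights are polynomially bounded integers.

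Replace each client $v$ by $\omega(v)$ copies at the same location, and add separate copies of $s$ and $t$ as endpoints. Guess the weight $k$ of the clients on $W^*$, and apply Theorem \ref{thm:excess} with the target $k+2$. This yields a walk $W$ with $\omega(V-W)\le\omega(V-W^*)$ whose excess is at most $2+\epsilon$ times that of $W^*$. By \eqref{eq:excess} and $c^{\reg}_{s,t}\ge0$, we get $c^{\reg}(W)\le(2+\epsilon)B$.

Since $W^*$ misses no heavy client, neither does $W$. If $\pi^*=0$ this means $\pi(V-W)=0$. Otherwise,
\[
\pi(V-W)\ \le\ \frac{\epsilon\pi^*}{n}\,\omega(V-W^*)\ \le\ \pi(V-W^*)+\epsilon\pi^*\ \le\ (1+\epsilon)\,\pi(V-W^*).
\]
There are polynomially many guesses. Among the resulting walks with $c^{\reg}$-length at most $(2+\epsilon)B$, we return one that misses the least penalty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regret}]
Apply Theorem \ref{thm:reduction} to the metric $c^{\reg}$ with the stroll algorithm of Lemma \ref{lem:regstroll}, and rescale $\epsilon$. Finally, $3e<8.155$.
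\end{proof}

\section{Conclusion}

We have shown that arbitrary delay costs in an asymmetric metric reduce to a single length budget, at the price of a constant factor in speed. The reduction itself loses little. In general metrics, however, $\sigma$ inherits the large constant of Theorem \ref{thm:zx}, so we do not claim a better numerical ratio for unweighted \dl there. Any better stroll algorithm would carry over at once.

Our route repeats earlier pieces and pays for this with speed. It therefore does not give a constant-factor approximation for Deadline TSP with exact deadlines. It would also be interesting to know whether the ratio $3e$ for total regret can be lowered to the $3.59$ of \cite{CGRT03} for total latency.

\end{document}
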